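# Generic Perturbations and the Generalized Krull Height Theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $x$ be an element of a finitely generated module $N$ over a locally equidimensional, universally catenary Noetherian ring. Eisenbud, Huneke and Ulrich bounded the height of the order ideal $N^*(x)$ by the rank of $N$ whenever $x$ ceases to be a minimal generator, modulo torsion, over some local domain. We prove their theorem in full generality by solving one system of linear equations and applying Krull's height theorem twice. No valuations, integral dependence or theory of Rees algebras are needed. We also show that the assumptions on the ring cannot be weakened in the local case.

## Introduction

Let $N$ be a finitely generated module over a Noetherian ring $R$, and put $N^*=\operatorname{Hom}_R(N,R)$. The values $f(x)$ taken by the forms $f\in N^*$ at an element $x\in N$ make up its *order ideal* $N^*(x)$.

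When $N$ is free of rank $r$, this ideal is generated by the coordinates of $x$, so by Krull's theorem it has height at most $r$ if it is proper. Over a local ring $(R,\mathfrak m)$ the bound by the rank persists for every $N$, provided that $x\in\mathfrak mN$. This is due to Eisenbud and Evans [1976] for rings containing a field and to Bruns [1981] in general. For minimal generators it can fail: the module of Koszul relations on four variables has rank 3, yet contains an element whose order ideal has height 4 (see Example 2.3).

Eisenbud, Huneke and Ulrich [2002, 3.1] found a much weaker sufficient condition. For an $R$-algebra $S$ that is a domain, let $SN$ denote the quotient of $N\otimes_RS$ by its $S$-torsion. For a prime $Q$, let $\operatorname{rf}_Q(N)$ be the largest rank of a free direct summand of $N_Q$. Their result is the following.

**Theorem.** *Assume that $R$ is locally equidimensional and universally catenary. If $x\in\mathfrak nSN$ for some $R$-algebra $(S,\mathfrak n)$ that is a Noetherian local domain, then*
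$$\operatorname{ht}N^*(x)\le \operatorname{rf}_Q(N)$$
*for every minimal prime $Q$ of $R$ contained in the kernel of $R\to S$.*

Taking $S=R/\mathfrak m$ gives back the condition $x\in\mathfrak mN$. That special case has short proofs, by Bruns [1981] and by Eisenbud, Huneke and Ulrich [2001]. The only earlier proof of the full theorem known to us is the original one. It replaces $S$ by a discrete valuation ring and rewrites $N^*(x)$ as a colon ideal in a "perpendicular" module. It then uses the functoriality of Rees algebras of modules to show that a certain submodule is not a reduction. The height bound finally comes from a theorem of Rees [1987, 2.5] on integral dependence, which extends one of McAdam [1983, 4.1]. Other approaches to this last step appear in Katz [1995], Kleiman and Thorup [2000], and Rangachev [2016]. This raises a question:

> *Can the full theorem be obtained from Krull's theorem as directly as the case $x\in\mathfrak mN$?*

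We show that it can. To see the idea, let $R$ be a domain and let $x_1,\dots,x_n$ generate $N$. Consider the equation $x=\sum T_ix_i$ in unknowns $T_i$. Its general solution is $T=c+\psi U$, where $c$ is one solution and $\psi$ is a presentation matrix of $N$. This formula is valid over *every* $R$-algebra. Hence the polynomials vanishing on $c+\psi U$ form a single prime ideal of $R[T]$ that vanishes on all solutions. The hypothesis supplies a solution with entries in $\mathfrak n$, so this prime remains a proper ideal when we set $T=0$. A count of heights finishes the proof.

The plan of perturbing $x$ by indeterminates and counting heights in a catenary polynomial ring is that of Bruns [1981]. Eisenbud, Huneke and Ulrich [2001] make a similar count in a symmetric algebra. Both arguments start from one solution $c$ with entries in $\mathfrak m$. Our contribution is to use the general solution instead (Lemma 1.3), which replaces all of the integral dependence theory above. For a domain $R$, the prime that results defines the Rees algebra of the perpendicular module, up to a translation of the variables. In the terminology of Brenner and Gómez-Ramírez [2012] it is the horizontal component of a forcing algebra. Neither description is used below.

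Section 1 contains two lemmas of linear algebra. In Section 2 we deduce the theorem, without assuming $S$ Noetherian, and describe the locus where its hypothesis holds. Section 3, which is not needed for the proof, shows that the theorem characterizes equidimensional universally catenary local rings.

## 1. Generic Perturbations

In this section we attach an ideal of linear polynomials to $x$ and prove the two facts about it that we need. Here $R$ is any Noetherian ring. Fix a prime $Q$ of $R$, put $D=R/Q$, and let $K$ be the fraction field of $D$.

**Definition 1.1.** Choose generators $x_1,\dots,x_n$ of $N$ and let $A=D[T]=D[T_1,\dots,T_n]$. The *generic perturbation* of $x$ is
$$y=x-\sum_iT_ix_i\ \in\ N\otimes_RA.$$
We write $J$ for the ideal of $A$ generated by the polynomials
$$f(y)=f(x)-\sum_if(x_i)T_i,\qquad f\in N^*.$$
Note that $J+(T)=N^*(x)A+(T)$.

**Lemma 1.2.** *The ideal $JK[T]$ can be generated by $\operatorname{rf}_Q(N)$ elements.*

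*Proof.* Write $N_Q=R_Q^{\,r}\oplus N'$ with $r=\operatorname{rf}_Q(N)$. Since $N'$ has no nonzero free summand, every linear map $N'\to R_Q$ has image in $QR_Q$. Thus the maps $N_Q\to K$ induced by the forms $f\in N^*$ vanish on $N'$, and they span a $K$-vector space of dimension at most $r$. The polynomial $f(y)\in K[T]$ depends linearly on the induced map, so the same bound holds for the span of the $f(y)$. ∎

**Lemma 1.3.** *There is a prime $P_0$ of $A$, with $J\subset P_0$ and $P_0\cap D=0$, that has the following property. If $B$ is a $D$-algebra and $t\in B^n$ satisfies $x=\sum t_ix_i$ in $N\otimes_RB$, then $g(t)=0$ for all $g\in P_0$.*

*Proof.* Write $x=\sum c_ix_i$ with $c\in R^n$, and let $\psi$ be an $n\times m$ matrix whose columns generate the relations on $x_1,\dots,x_n$. Tensor products are right exact, so for every $D$-algebra $B$ and every $t\in B^n$,
$$x=\sum t_ix_i\ \text{ in } N\otimes_RB\quad\Longleftrightarrow\quad t=c+\psi u\ \text{ for some } u\in B^m.\tag{$*$}$$
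Let $U=(U_1,\dots,U_m)$ be new variables, and let $P_0$ be the kernel of the $D$-algebra map
$$A\longrightarrow D[U],\qquad T\longmapsto c+\psi U.$$
It is prime and meets $D$ in zero. By $(*)$, the element $y$ maps to zero in $N\otimes_RD[U]$, so $J\subset P_0$. Finally, if $t=c+\psi u$ and $g\in P_0$, substituting $u$ for $U$ in the identity $g(c+\psi U)=0$ gives $g(t)=0$. ∎

## 2. The Height Theorem

We can now prove the main result. The only theorem we quote is Krull's: in a Noetherian ring, a prime minimal over an ideal with $s$ generators has height at most $s$ (Matsumura [1986, 13.5]).

The assumptions on $R$ enter through their definitions. If $R$ is universally catenary, then $\operatorname{ht}P'=\operatorname{ht}P+\operatorname{ht}(P'/P)$ for primes $P\subset P'$ in any domain finitely generated over $R$. If $R$ is locally equidimensional, then $\operatorname{ht}\mathfrak p=\operatorname{ht}(\mathfrak p/Q)$ whenever $Q$ is a minimal prime contained in the prime $\mathfrak p$.

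**Theorem 2.1. Generalized Height Theorem.** *Let $x$ be an element of a finitely generated module $N$ over a universally catenary Noetherian ring $R$. Suppose that $x\in\mathfrak nSN$ for some $R$-algebra $(S,\mathfrak n)$ that is a local domain, not necessarily Noetherian. Then for every prime $Q\subset\ker(R\to S)$ there is a prime $\mathfrak p\supset N^*(x)+Q$ with*
$$\operatorname{ht}(\mathfrak p/Q)\le\operatorname{rf}_Q(N).$$
*In particular, if $R$ is locally equidimensional, then $\operatorname{ht}N^*(x)\le\min_Q\operatorname{rf}_Q(N)$, where $Q$ runs through the minimal primes of $R$ contained in $\ker(R\to S)$.*

*Proof.* Use the notation of Section 1, and put $r=\operatorname{rf}_Q(N)$. Let $L$ be the fraction field of $S$. Since $SN\subset N\otimes_RL$, the hypothesis gives $t_1,\dots,t_n\in\mathfrak n$ with $x=\sum t_ix_i$ in $N\otimes_RL$. By Lemma 1.3, every $g\in P_0$ satisfies $g(t)=0$, so its constant term maps into $\mathfrak n$. Hence $P_0+(T)\ne A$.

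Choose a prime $P\subset P_0$ minimal over $J$. As $P\cap D=0$, the ring $A_P$ is a localization of $K[T]$. Thus Lemma 1.2 and Krull's theorem give $\operatorname{ht}P\le r$.

Next choose a prime $P'$ minimal over the proper ideal $P+(T)$. Krull's theorem in $A/P$ gives $\operatorname{ht}(P'/P)\le n$. Since $P'$ contains $J+(T)$, it has the form $\mathfrak pA+(T)$ for a prime $\mathfrak p\supset N^*(x)+Q$ of $R$. A chain of primes of $D$ ending in $\mathfrak p/Q$ extends to $A$, where it can be lengthened by adjoining $T_1,\dots,T_n$ one at a time. Therefore
$$\operatorname{ht}(\mathfrak p/Q)+n\ \le\ \operatorname{ht}P'\ =\ \operatorname{ht}P+\operatorname{ht}(P'/P)\ \le\ r+n.\tag{$**$}$$
This proves the first assertion. If $R$ is locally equidimensional and $Q$ is minimal, then $\operatorname{ht}N^*(x)\le\operatorname{ht}\mathfrak p=\operatorname{ht}(\mathfrak p/Q)\le r$. ∎

The hypothesis of the theorem refers to all local domains over $R$, but the proof shows that one ideal decides it. We state this when $R$ is a domain. Take $Q=0$, and let $\mathfrak a\subset R$ be the ideal of constant terms of the polynomials in the prime $P_0$ constructed in Lemma 1.3. Then $N^*(x)\subset\mathfrak a$. The height bound below is a counterpart of the bounds for the locus of non-integrality in Rees [1987] and Kleiman and Thorup [2000].

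**Corollary 2.2.** *Let $R$ be a universally catenary Noetherian domain and let $N$ have rank $r$.*

1. *A prime $\mathfrak p$ contains $\mathfrak a$ if and only if it is the preimage of $\mathfrak n$ under a map from $R$ to a local domain $(S,\mathfrak n)$ for which $x\in\mathfrak nSN$.*
2. *Every minimal prime of $\mathfrak a$ has height at most $r$.*

*Proof.* The first paragraph of the preceding proof gives the "if" part of (1). Conversely, if $\mathfrak a\subset\mathfrak p$, then $P_0\subset\mathfrak pA+(T)$. Let $S$ be the localization of $A/P_0$ at this last prime. Its fraction field $L$ embeds in that of $R[U]$, over which $y$ vanishes. Hence $y$ vanishes in $N\otimes_RL$, and $x=\sum T_ix_i\in\mathfrak nSN$.

For (2), note that $\psi$ has rank $n-r$. The image of $K[T]\to K[U]$ is therefore a polynomial ring in $n-r$ variables, and $\operatorname{ht}P_0=r$. If $\mathfrak p$ is minimal over $\mathfrak a$, then $P'=\mathfrak pA+(T)$ is minimal over $P_0+(T)$. Now $(**)$ applies with $P=P_0$. ∎

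**Example 2.3.** Let $R=k[z_1,\dots,z_4]$ with $k$ a field, and let $N$ be the image of the Koszul differential $\wedge^2R^4\to R^4$. It has rank 3 and generators $x_{ij}=z_ie_j-z_je_i$ for $i<j$. The element $x=x_{12}+x_{34}$ has order ideal $(z_1,\dots,z_4)$, of height 4 (Eisenbud, Huneke and Ulrich [2002, 3.13]). So no $S$ can satisfy the hypothesis of Theorem 2.1.

The prime $P_0$ shows this directly. Take for $\psi$ the next Koszul differential. The entries $w_{ij}$ of $\psi U$ satisfy the Plücker relation $w_{12}w_{34}-w_{13}w_{24}+w_{14}w_{23}=0$. Hence $P_0$ contains
$$(T_{12}-1)(T_{34}-1)-T_{13}T_{24}+T_{14}T_{23}.$$
The constant term is 1, so $\mathfrak a=R$.

## 3. The Assumptions on the Ring

Catenarity and equidimensionality were each used once in the proof of Theorem 2.1. We finish by showing that neither can be dropped. The argument is in the spirit of Ratliff's [1974] characterization of quasi-unmixed rings by ideals of the principal class.

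We use two standard facts. A Noetherian local ring with equidimensional completion is equidimensional and universally catenary (Matsumura [1986, 31.5 and 31.6]). A Noetherian local domain that is not a field is dominated by a discrete valuation ring (Swanson and Huneke [2006, 6.3.3]).

**Proposition 3.1.** *For a Noetherian local ring $(R,\mathfrak m)$ the following are equivalent:*

1. *$R$ is equidimensional and universally catenary.*
2. *Whenever $N$ is finitely generated and $x\in\mathfrak nSN$ for a Noetherian local domain $(S,\mathfrak n)$ over $R$, one has $\operatorname{ht}N^*(x)\le\operatorname{rf}_Q(N)$ for all minimal primes $Q$ of $R$ contained in $\ker(R\to S)$.*

*Proof.* An equidimensional catenary local ring is locally equidimensional, so (1) implies (2) by Theorem 2.1.

Suppose that (1) fails. Then $\widehat R$ has a minimal prime $\mathfrak q$ with $0<e=\dim\widehat R/\mathfrak q<\dim R$. Choose $z\in\widehat R\setminus\mathfrak q$ annihilated by a power of $\mathfrak q$. Choose also a discrete valuation ring $(S,\mathfrak n)$, with valuation $v$, that dominates $\widehat R/\mathfrak q$. By prime avoidance there are $a_1,\dots,a_e\in\mathfrak m$ forming a system of parameters of $\widehat R/\mathfrak q$. Replacing them by powers, we may assume that $v(a_i)>v(z)$ for all $i$.

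Put $I=(a_1,\dots,a_e)\subset R$. For every $j\ge1$ the ideal $I\widehat R+\mathfrak q^j$ contains a power of $\mathfrak m$, so $\mathfrak m^kz\subset I\widehat R$ for some $k$. By flatness, $z\in(I:_R\mathfrak m^k)\widehat R$. Hence some $b\in I:_R\mathfrak m^k$ has $v(b)\le v(z)$. In particular $b\notin I$, and $b$ is nonzero in $S$.

Let $N$ have generators $x_1,\dots,x_e,x$ and the single relation $bx=\sum a_ix_i$. In $SN$ we have $x=\sum(a_i/b)x_i\in\mathfrak nSN$. If $Q$ is a minimal prime of $R$ contained in $\ker(R\to S)$, then $b\notin Q$, so $N_Q$ is free of rank $e$. But $N^*(x)=I:_Rb$ is a proper ideal containing $\mathfrak m^k$, so its height is $\dim R>e$. Thus (2) fails. ∎
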